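\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\P}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Retention of Information under Hostile Noise]{Majority Dynamics and the Retention of Information under Hostile Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents in an undirected network start with independent signals of a hidden state $S$, and repeatedly adopt the majority opinion of their neighbors. With small probability an update is an error, and an adversary decides the outcome of a fraction $\lambda$ of the errors.

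If $\lambda=1$ the adversary wins on every graph of slow growth. We show that this is sharp. For every signal accuracy above $1/2$ there is a Cayley graph of quadratic growth on which, for every $\lambda<1$ and every small enough error rate, $S$ can almost surely be read off the late opinions of any one agent.

We also give a weighted majority rule on $\Z^d$, $d\ge2$, with translation invariant and centrally symmetric weights, that withstands $\lambda=1/50$. It therefore has several invariant measures on an open set of noise rates and biases, contrary to the common expectation for symmetric majority rules. In both networks it is the errors themselves that remove wrong opinions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that each member of a population receives a weak, independent indication of which of two alternatives is right, and then keeps revising her view to agree with most of her acquaintances. Can the right alternative still be identified much later? This was asked by Mossel, Neeman and Tamuz~\cite{MNT} and by Tamuz and Tessler~\cite{TT}. The latter show that it can on every infinite quasi-transitive graph of slow growth, and in particular on Euclidean lattices.

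In these works the agents make no mistakes. Once they do, retention becomes the classical problem of remembering a bit with a noisy local rule~\cite{Liggett,GacsSurvey}. Majority voting is known to achieve this on two kinds of networks. The first are directed lattices, such as that of Toom's north-east-center rule~\cite{Toom}. There the memory is \emph{robust}: it survives even if the mistakes favor the wrong opinion~\cite{BG}. The second are non-amenable graphs, such as trees and hyperbolic tessellations~\cite{MP,BramsonGray,DH,DeGaspari}.

Undirected networks of slow growth, the setting of~\cite{TT}, are of neither kind. On them the noiseless dynamics never overturns a large ball of wrong opinions, and the usual expectation is that any bias in the noise makes such balls grow until the memory is lost. Toom conjectured this for the nearest neighbor rule on $\Z^2$ (see~\cite[\S2.4.4]{Ponselet}). Pajouheshgar, Bhardwaj, Selub and Lake~\cite{PBSL} state that an unweighted majority over part of a $3\times3$ block is a robust memory exactly when the voting set is not centrally symmetric. The Ising model fits the same picture, since any external field leaves it with a single phase.

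We show that this expectation fails in general. Undirected majority dynamics can be a robust memory in Euclidean space, even on $\Z^d$ with centrally symmetric weights. As far as we know, no undirected amenable network with this property was known before. The proofs use a version of Toom's stability theorem that can be applied repeatedly.

\subsection{Definitions and the problem}

A \emph{network} is a countable set $V$ of agents with integer weights $w(i,j)=w(j,i)\ge0$, such that the sums $\sum_jw(i,j)$ are odd and bounded. A graph is the case $w\in\{0,1\}$. As in~\cite{TT}, an agent of even degree is counted as one of its own neighbors.

Agent $i$ holds an opinion $A^i_t\in\{-1,+1\}$, which is right-continuous in $t$ and changes only at the updates of $i$. In the \emph{synchronous} model all agents update at each positive integer time. In the \emph{asynchronous} model they update according to independent Poisson processes of rate one. All of our results hold in both models.

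Independently, each update is an \emph{error} with probability $\eps$. Otherwise it is a \emph{majority update}, and
\[
A^i_t=\sgn\sum_j w(i,j)A^j_{t-}.
\]
Independently, each error is handed to an \emph{adversary} with probability $\lambda$, and is otherwise decided by a fair coin. The adversary picks the new opinion, and may base its choice on all the randomness in the model, including that of the future.

The hidden state $S$ is uniform on $\{-1,+1\}$. Given $S$, the initial opinions are independent, and each equals $S$ with probability $p\in(\frac12,1]$. We say that the network \emph{retains $S$} if, for every adversary and every agent $i$,
\begin{equation}\label{eq:retain}
\liminf_{t\to\infty}\P{A^i_t=S}\ge0.9
\quad\text{and}\quad
\liminf_{T\to\infty}\frac1T\int_0^T\mathbf 1_{\{A^i_t=S\}}\,dt\ge0.9\ \text{ a.s.}
\end{equation}
In this case an observer who arrives arbitrarily late, and watches just one agent, learns $S$ with probability one.

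A graph with degrees at most $D$ has \emph{slow growth} if $\sum_j\left(\frac{D-1}{D+1}\right)^{\mathrm{dist}(i,j)}<\infty$. This includes all bounded degree graphs of subexponential growth. The obstacle mentioned above is the following result.

\begin{theorem}[Tamuz and Tessler~\cite{TT}]\label{thm:TT}
Let $G$ have slow growth and let $\eps=0$. Each agent $i$ lies in a finite ball with the following property: if at some time all agents in the ball hold the same opinion, then $i$ holds this opinion forever after.
\end{theorem}

So when $\eps=0$ and $p<1$, each agent has a positive chance of being wrong forever, and \eqref{eq:retain} fails. It also fails when the adversary controls all the errors; for regular Euclidean tessellations compare McCann and Pippenger~\cite{MP}.

\begin{proposition}\label{prop:one}
Let $G$ have slow growth, and let $\eps>0$ and $\lambda=1$. If the adversary always picks $-S$, then almost surely every opinion converges to $-S$.
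\end{proposition}

Our question is whether $S$ can be retained when $\eps>0$ and $0<\lambda<1$.

\subsection{Results}

\subsubsection{An unweighted lattice}
Let $u_0,u_1,u_2$ be unit vectors in the plane that sum to zero, and let $\Lambda$ be the triangular lattice that they generate. For odd $n$, the graph $G_n$ has vertex set $\Lambda\times\Z_3\times\Z_n$. The $3n$ vertices $(x,\cdot,\cdot)$ form a clique, which we call \emph{cell} $x$. The remaining edges are
\[
(x,c',a)\sim(x+u_c,c,a),\qquad c'\ne c.
\]
This graph has degree $3n+3$ and quadratic growth. Translations of $\Lambda$, shifts of $a$, and the rotation by $2\pi/3$ combined with $c\mapsto c+1$ generate a group that acts simply transitively on it. Hence $G_n$ is a Cayley graph.

\begin{theorem}\label{thm:graph}
There are numbers $p_n<1$, with $p_n\to\frac12$, such that the following holds for every odd $n\ge7$ and every $\lambda<1$. There is an $\eps_0>0$ such that $G_n$ retains $S$ whenever $p\ge p_n$ and $0<\eps<\eps_0$.
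\end{theorem}

By Theorem~\ref{thm:TT} and Proposition~\ref{prop:one}, neither $\eps>0$ nor $\lambda<1$ can be dropped.

Informally, a cell on a straight boundary between the two opinions is pulled equally in both directions, but the pull is spread unevenly over its agents. The number of simultaneous errors that it takes to overturn the cell depends on this spread. The errors therefore drive the boundary like a ratchet.

\subsubsection{Symmetric weights on $\Z^d$}
The ratchet needs a lattice without central symmetry. On $\Z^d$, translation invariant undirected weights are always centrally symmetric. Given $k$, let $w(i,j)=w_k(j-i)$, where
\begin{gather*}
w_k(0)=120k+1,\qquad w_k(\pm e_1)=40k,\\
w_k(\pm ae_2)=1\quad(1\le a\le50k),\qquad w_k(\pm e_c)=1\quad(3\le c\le d),
\end{gather*}
and $w_k=0$ elsewhere. For $d=2$ the rule is simple. An agent changes its mind exactly when both of its horizontal neighbors, and more than $70\%$ of its $100k$ vertical neighbors, disagree with it.

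\begin{theorem}\label{thm:Zd}
There are $p_0<1$ and $\eps_0>0$ such that, for every $d\ge2$ and all large enough $k$, the network $(\Z^d,w_k)$ retains $S$ whenever $p\ge p_0$, $0<\eps<\eps_0$ and $\lambda\le1/50$.

Moreover, \eqref{eq:retain} holds for the agents in a plane $\Z^2\times\{z\}$ even if all the agents outside this plane behave arbitrarily.
\end{theorem}

Informally, this rule has a third, disordered state, in which every agent keeps the outcome of its latest error. A wrong region is first squeezed horizontally by the disordered state. The disordered region that replaces it is then squeezed vertically by the correct state. Neither stage requires one opinion to advance directly into the other, which is what symmetry forbids.

\subsubsection{Coexistence under biased noise}
Suppose now that there is no adversary, and that each error independently yields $+1$ with probability $b$. The opinions then form a Markov process, with noise rate $\eps$ and bias $b$.

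\begin{corollary}\label{cor:phases}
This process has at least two invariant measures in each of the following cases.
\begin{enumerate}
\item On $G_n$ with $n\ge7$ odd, for every $b\in(0,1)$ and all small enough $\eps>0$.
\item On $(\Z^d,w_k)$ with $k$ large, for all $b\in[0.49,0.51]$ and $0<\eps<\eps_0$. For $d\ge3$ there are uncountably many invariant measures that are pairwise distinguished by the signs of their one-site means.
\end{enumerate}
\end{corollary}

Thus neither undirectedness nor central symmetry confines phase coexistence to unbiased noise. Our networks are designed for the purpose, and we prove nothing about the nearest neighbor rule on $\Z^d$. We also do not address the conjecture of~\cite{TT} on the noiseless dynamics.

Several of the ingredients have precedents. Lemma~\ref{lem:toom} is a variant of Toom's theorem~\cite{Toom}, and its proof adapts the tree arguments of Berman and Simon~\cite{BS} and G\'acs~\cite{GacsToom}; see also~\cite{SST}. Lake and Ro~\cite{LR} study erosion by squeezing, for rules that lack the symmetries of ours. G\'acs and T\"orm\"a~\cite{GT} study erosion through intermediate levels. Stahl, Lake and Khemani~\cite{SLK} use ratchets to implement Toom's rule in other systems. Memories that work only in the presence of noise were found numerically, for a non-monotone rule, in~\cite{PBSL}, and were constructed from G\'acs's automaton in~\cite{MST}.

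\section{Proofs}

\subsection{Preliminaries}

We begin with the standard fact that influence travels at finite speed (compare~\cite{TT}). It shows in particular that the dynamics is well defined.

\begin{claim}\label{clm:cone}
Fix any graph on $V$ with degrees less than some $D$. Almost surely there is no infinite sequence of updates, at times $t_1>t_2>\cdots>0$, in which consecutive updating agents are equal or adjacent.
\end{claim}

\begin{proof}
This is clear in the synchronous model. In the asynchronous model, the expected number of such sequences of length $m$ that start at a given agent before time $t$ is at most $(Dt)^m/m!$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $S=+1$ and fix $i$. In each unit time interval, independently and with a fixed positive probability, every agent in the ball of Theorem~\ref{thm:TT} has an error and none has a majority update. So at some time the whole ball holds $-1$. From then on, since majority is monotone and all errors yield $-1$, the opinions are bounded above by those of the error-free dynamics with the same update times. By Theorem~\ref{thm:TT}, $i$ holds $-1$ forever.
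\end{proof}

The following conventions are used for both main theorems. By symmetry we condition on $S=+1$. An error is \emph{positive} if it is a coin toss that yields $+1$, which has probability $\beta=(1-\lambda)/2$. All other errors are called \emph{negative}, and we assume nothing about their outcomes. Our estimates therefore hold for all adversaries at once.

For a positive integer $h$, we cut time into \emph{slots} $I_s=(sh,(s+1)h]$, $s\in\Z$. We extend the updates and their types to times $t\le0$ with the same law. These updates are fictitious: they have no effect, and we set $A^i_t=+1$ for $t<0$. Wrong opinions at time $0$ will be recorded by random \emph{marks} in slot $-1$, and we put independent copies of these marks in all the other slots. The updates and marks of the different slots are then i.i.d.

By the ergodic theorem, \eqref{eq:retain} follows once we find events $Y_t$ with these three properties:
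\begin{itemize}
\item they are defined from the updates and marks in a way that commutes with the time shift by $h$;
\item $\P{Y_t}\ge0.9$ for all $t$;
\item for $t>0$, $Y_t$ implies $A^i_t=+1$.
\end{itemize}

\subsection{A stability lemma that can be iterated}

Give $\Z^3$ its nearest neighbor graph structure and the $\ell^1$ norm $|\cdot|$, and fix $E\subseteq\Z^3$. A finite, nonempty, connected set $X$ is \emph{$\eta$-heavy} if $|X\cap E|\ge\eta|X|$. Let $H_\eta$ be the union of all $\eta$-heavy sets, so that $H_1=E$. Attaching a path to a heavy set shows that
\begin{equation}\label{eq:thicken}
\text{every point within distance $R$ of $H_\eta$ lies in $H_{\eta/(R+1)}$.}
\end{equation}

\begin{claim}\label{clm:peierls}
For all $\eta>0$ and integers $\rho\ge0$ there is a $\delta>0$ with the following property. Let $E$ be random. Suppose that the events $\{v\in E\}$ have probability at most $\delta$, and are independent for points at pairwise $\ell^\infty$ distance more than $\rho$. Then $\P{v\in H_\eta}\le0.05$ for every $v$.
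\end{claim}

\begin{proof}
At most $36^m$ connected sets of size $m$ contain $v$, and each has $2^m$ subsets. A subset of size at least $\eta m$ contains at least $\eta m/(2\rho+1)^3$ points at pairwise distance more than $\rho$. Hence
\[
\P{v\in H_\eta}\le\sum_{m\ge1}72^m\delta^{\eta m/(2\rho+1)^3},
\]
which tends to zero with $\delta$.
\end{proof}

In the next lemma the hypothesis and the conclusion both refer to sets of the form $H_\eta$. This is what allows it to be applied twice in Section~\ref{sec:Zd}.

\begin{lemma}\label{lem:toom}
Let $L_1,\dots,L_q$ be linear functions on $\Z^3$ that sum to zero, let $R$ be a positive integer, and let $0<\eta\le1$. There is an $\eta'\in(0,\eta]$, depending only on these, such that the following holds for every $E$. Let $B\subseteq\Z^3$, and suppose that each $v\in B\setminus H_\eta$ has \emph{parents} $\pi_1(v),\dots,\pi_q(v)\in B$ with
\[
|\pi_a(v)-v|\le R\qquad\text{and}\qquad L_a(\pi_a(v)-v)\ge1.
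\]
Suppose also that there is no infinite sequence in which each point is a parent of the preceding one. Then $B\subseteq H_{\eta'}$.
\end{lemma}

\begin{proof}
Choose $K$ so that $\sum_a|L_a(y_a)|\le K\max_a|y_a|$ for all $y_1,\dots,y_q$, and put
\[
\gamma=KR^2+2R,\qquad\alpha=\gamma+2q(1+KR)/\eta.
\]
Call a set $C$ \emph{controlled} if for all $z_1,\dots,z_q\in C$ there is a finite connected set $X$ that contains them and satisfies
\begin{equation}\label{eq:control}
|X|+R\sum_aL_a(z_a)+\gamma\le\alpha\,|X\cap E\cap C|.
\end{equation}
Taking $z_1=\dots=z_q$ shows that a controlled set is contained in $H_{1/\alpha}$. So it suffices to show that every point of $B$ lies in a controlled set.

\emph{Step 1: each connected component $C$ of $H_\eta$ is controlled.}
Any two points of $C$ are joined by a chain of $\eta$-heavy sets in which consecutive sets have a connected union. In a shortest such chain, non-consecutive sets are disjoint. Each point is then covered at most twice, so the union of the chain is an $(\eta/2)$-heavy subset of $C$.

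Join $z_1$ to each $z_a$ in this way, and let $X$ be the union of the $q$ resulting sets. Considering the largest of them gives $|X\cap E|\ge\eta|X|/(2q)$. Also $\sum_aL_a(z_a)=\sum_aL_a(z_a-z_1)\le K|X|$. Since $|X\cap E|\ge1$, \eqref{eq:control} follows.

\emph{Step 2: merging.}
Let $v\in B\setminus H_\eta$. Consider a family of disjoint controlled sets, each of which contains a parent of $v$, and which together contain all the parents of $v$. Let $C$ be their union together with $v$. We show that $C$ is controlled.

Given $z_1,\dots,z_q\in C$, let $z'_a=\pi_a(v)$ if $z_a=v$, and $z'_a=z_a$ otherwise. If $\sigma$ points were replaced, then $\sum_aL_a(z'_a)\ge\sum_aL_a(z_a)+\sigma$. Let $C_1,\dots,C_r$ be the members of the family that contain some $z'_a$, and let $y_j\in C_j$ be a parent of $v$. Put $z^j_a=z'_a$ if $z'_a\in C_j$, and $z^j_a=y_j$ otherwise. Let $X_j$ satisfy \eqref{eq:control} for $C_j$ and the points $z^j_1,\dots,z^j_q$.

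For each $a$ there are exactly $r-1$ indices $j$ with $z'_a\notin C_j$. Since $\sum_aL_a(v)=0$,
\begin{align*}
\sum_{j}\sum_aL_a(z^j_a)&=\sum_aL_a(z'_a)+\sum_a\sum_{j:\,z'_a\notin C_j}L_a(y_j-v)\\
&\ge\sum_aL_a(z_a)+\sigma-(r-1)KR.
\end{align*}
Let $X$ consist of the sets $X_j$, of shortest paths from $v$ to the $\sigma$ substituted parents, and, if $r\ge2$, of shortest paths from $v$ to $y_1,\dots,y_r$. When $r\ge2$ we have $y_j\in X_j$. So $X$ is connected and contains every $z_a$, and
\[
|X|\le\sum_j|X_j|+R\sigma+2R(r-1).
\]
Add the inequalities \eqref{eq:control} for $C_1,\dots,C_r$, which are disjoint. The last two displays then give
\[
|X|+R\sum_aL_a(z_a)+r\gamma-(r-1)(KR^2+2R)\le\alpha\,|X\cap E\cap C|.
\]
This is \eqref{eq:control} for $C$.

\emph{Step 3.}
Let $v\in B$. By K\"onig's lemma, $v$ has finitely many ancestors. List the points outside $H_\eta$ among $v$ and its ancestors, with parents before their children. Start from the components of $H_\eta$, and add the listed points one at a time, merging each with the sets that contain its parents. The sets remain disjoint, and by Steps 1 and 2 they remain controlled. In the end one of them contains $v$.
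\end{proof}

\subsection{The graphs $G_n$}

Each agent has $3n+4$ neighbors, itself included. A majority update therefore yields $+1$ exactly when at least
\[
\mu=(3n+5)/2
\]
of them hold $+1$. The \emph{class} of the agent $(x,c,a)$ is $c$. Outside its cell, this agent has two neighbors in cell $x-u_c$, and one in each cell $x+u_{c'}$ with $c'\ne c$. Let $U(x)$ be the set of the $21n$ agents in cell $x$ and the six cells around it.

For $c\in\Z_3$ we define a set $\Sigma_c(x)$ of three \emph{supporting cells}. We also define an integer $m$.
\begin{itemize}
\item In the asynchronous model, $\Sigma_c(x)=\{x-u_c\}\cup\{x+u_{c'}:c'\ne c\}$ and $m=\mu-4$. An agent of cell $x$ has $4$ neighbors in the supporting cells if its class is $c$, and $1$ otherwise.
\item In the synchronous model, $\Sigma_c(x)=\{x+u_c\}\cup\{x-u_{c'}:c'\ne c\}$ and $m=\mu-3$. An agent of cell $x$ has no neighbors in the supporting cells if its class is $c$, and $3$ otherwise.
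\end{itemize}
We will see that $m$ simultaneous errors can repair a supported cell, while more than $m$ are needed to damage it. Accordingly, we take slots of length $h=\lceil\eps^{-m-1/2}\rceil$.

\subsubsection{The initial opinions}
Fix a positive integer $t_0$. Mark a cell unless at least $\mu$ of its agents start with $+1$, all of its agents update in $(0,t_0]$, and none of them has an error in $(0,t_0]$. An unmarked cell is unanimously $+1$ at time $t_0$. The marks of different cells are independent, and are independent of the later updates.

We now move the origin of time to $t_0$, replace the past by the fictitious one, and attach these marks to slot $-1$.

\subsubsection{Good cells}
An agent is \emph{faulty} at time $t$ if its latest update up to time $t$ was an error. A cell is \emph{clean} if all of its agents that are not faulty hold $+1$.

In the asynchronous model, a cell is \emph{good} if it is clean. In the synchronous model, say that a cell has a \emph{burst} at an integer time $u$ if at least $m-1$ of its agents have errors at $u$. The cell is \emph{good} on $[u,u+1)$ if it is clean at $u$, or if it had a burst at $u-1$ and at most $n$ of its non-faulty agents hold $-1$ at $u$.

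A \emph{block} is a pair $(x,s)\in\Lambda\times\Z$. We identify $\Lambda\times\Z$ with $\Z^3$ using the basis $u_0,u_1$. The block $(x,s)$ belongs to $E$ unless the following three conditions hold.
\begin{enumerate}
\item[(i)] Cell $x$ has no mark in slots $s-1$ and $s$.
\item[(ii)] \emph{Asynchronous model.} Every agent of $U(x)$ updates in slot $s-2$, and at each time in slots $s-1$ and $s$ at most $m$ agents of $U(x)$ are faulty.

\emph{Synchronous model.} At any two consecutive integer times in slots $s-2$, $s-1$ and $s$, there are in total at most $m$ errors in $U(x)$.
\item[(iii)] \emph{Asynchronous model.} For each $c$, slot $s-1$ contains a unit interval in which the updates in $U(x)$ are exactly the following, in this order. Each agent outside cell $x$ has a majority update. Then $m$ agents of cell $x$, not of class $c$, have positive errors. Then each agent of cell $x$ of class $c$ has a majority update. Finally, each remaining agent of cell $x$ has a majority update.

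\emph{Synchronous model.} Slot $s-1$ contains three consecutive integer times during which the only errors in $U(x)$ are $m$ positive errors in cell $x$, all at the first of these times.
\end{enumerate}
Whether $(x,s)\in E$ depends only on $U(x)$ and on slots $s-2$, $s-1$ and $s$. So the independence hypothesis of Claim~\ref{clm:peierls} holds with $\rho=2$.

\begin{claim}\label{clm:rare}
For fixed $n$ and $\lambda<1$, the probability that (ii) or (iii) fails tends to zero with $\eps$.
\end{claim}

\begin{proof}
At any fixed time the agents are faulty independently, each with probability $\eps$. In the asynchronous model, the number of faulty agents can exceed $m$ only if it does so at the start of slot $s-1$, or if an error occurs while $m$ other agents are faulty. Thus (ii) fails with probability $O(h\eps^{m+1}+e^{-h})$. In the synchronous model a union bound gives $O(h\eps^{m+1})$. Both bounds tend to zero.

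Slot $s-1$ contains at least $\lfloor h/3\rfloor$ independent opportunities for each pattern in (iii). Each succeeds with probability at least a constant times $(\beta\eps)^m$, and $h\eps^m\to\infty$.
\end{proof}

\begin{claim}\label{clm:support}
Let $(x,s)\notin E$, $c\in\Z_3$ and $sh\le t\le(s+1)h$. If the cells of $\Sigma_c(x)$ are good at all times in $((s-1)h,t)$, then $x$ is good at time $t$.
\end{claim}

\begin{proof}
If $t\le0$ this follows from (i). If $s=0$ then (i) shows that $x$ is good at time $0$. It therefore suffices to prove two statements. The first is that for $s\ge1$ the pattern in (iii) makes $x$ good. The second is that $x$, once good, remains good until time $t$.

\emph{Asynchronous model.} After the first stage of the pattern, the supporting cells are clean and have no faulty agents, so they are unanimously $+1$. After the positive errors, each agent of class $c$ has at least $m+4=\mu$ neighbors holding $+1$, and so adopts $+1$. Each remaining agent then has at least $m+n+1\ge\mu$ such neighbors. Hence $x$ becomes clean.

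A clean cell remains clean after an error. Each agent of $x$ has at least $3n+1$ neighbors in $x$ and its supporting cells. While these cells are clean, (ii) shows that at least $3n+1-m=\mu$ of these neighbors hold $+1$. So majority updates also leave $x$ clean.

\emph{Synchronous model.} Let $u$ be the first time of the pattern. By (ii) there were no errors in $U(x)$ at $u-1$. So at time $u$ the supporting cells are clean, and hence unanimously $+1$. The $2n$ agents of $x$ that are not of class $c$ have at least $m+3=\mu$ neighbors holding $+1$, and adopt $+1$ at $u+1$. Since $2n\ge\mu$, all of $x$ holds $+1$ at $u+2$.

Now suppose that $x$ and its supporting cells are good at some integer time $u$. We show that $x$ is good at $u+1$.

Assume first that $x$ has no burst at $u$. If $x$ is clean, at most $m-2$ of its agents hold $-1$. If it is not clean, it had a burst at $u-1$, so by (ii) it has at most one error at $u$. Then at most $n+1$ of its agents hold $-1$, and $n+1\le m-2$ because $n\ge7$. In both cases at least $3n-m+2=\mu$ agents of $x$ hold $+1$, so $x$ is clean at $u+1$.

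Assume next that $x$ has a burst at $u$. By (ii), no cell in $U(x)$ had a burst at $u-1$. Hence $x$ and its supporting cells are clean at $u$, and at most $m$ of their agents hold $-1$. Each agent of $x$ that is not of class $c$ thus has at least $3n+3-m>\mu$ neighbors holding $+1$. So at $u+1$ the non-faulty agents of $x$ that hold $-1$ are all of class $c$, and $x$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $B$ be the set of blocks $(x,s)$ such that $x$ fails to be good at some time in $I_s$. For $v\in B$ let $\theta(v)\ge0$ be the infimum of these times. By right-continuity, the cell is not good at time $\theta(v)$.

Let $v=(x,s)\in B\setminus E$. By Claim~\ref{clm:support}, for each $c$ there is a block $\pi_c(v)\in B$ with $\theta(\pi_c(v))<\theta(v)$, whose cell is in $\Sigma_c(x)$ and whose slot is $s-1$ or $s$. Each value of $\theta$ is an integer or the time of an update in the corresponding cell. So by Claim~\ref{clm:cone}, almost surely there is no infinite sequence of parents.

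Put $L_c(y,s)=-2\langle y,u_c\rangle$ in the asynchronous model, and $L_c(y,s)=2\langle y,u_c\rangle$ in the synchronous model. These functions sum to zero, and $L_c(\pi_c(v)-v)\ge1$. Lemma~\ref{lem:toom}, with $R=3$ and $\eta=1$, gives $B\subseteq H_{\eta'}$ for an absolute constant $\eta'$. Let $\delta$ be the constant that Claim~\ref{clm:peierls} provides for $\eta'$ and $\rho=2$; we may assume $\delta<1$.

Define $p_n$ by $\P{\mathrm{Bin}(3n,p_n)<\mu}=\delta/8$. By the law of large numbers, $p_n\to\frac12$. Choose $t_0$ with $3ne^{-t_0}\le\delta/8$. For $p\ge p_n$ and small $\eps$, a cell is marked in a given slot with probability at most $3\delta/8$. By Claim~\ref{clm:rare}, $\P{v\in E}\le\delta$ for all small enough $\eps$.

For $t\in I_s$, let $Y_t$ be the event that $(x,s)\notin H_{\eta'}$ and that no agent of cell $x$ is faulty at time $t$ or at time $t-1$. On $Y_t$ all of cell $x$ holds $+1$ at time $t$. Finally, $\P{Y_t}\ge0.95-6n\eps\ge0.9$ for small $\eps$.
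\end{proof}

\subsection{Symmetric weights on $\Z^d$}\label{sec:Zd}

We fix one plane, identify it with $\Z^2$, and assume nothing about the agents outside it. We take $k\ge4d$, so that these agents contribute at most $k/2$ in absolute value to any weighted sum. Since the adversary may toss coins, we can assume that $\lambda=1/50$, so that $\beta=0.49$. An agent is marked in slot $-1$ if its initial opinion is $-1$.

Call an update \emph{safe} if just before it at least $30.25k$ of the agent's $100k$ vertical neighbors hold $+1$. Call it \emph{strong} if at least $70.5k$ do. Strong updates are safe, and fictitious updates are strong. A majority update yields $+1$ in each of the following cases.
\begin{enumerate}
\item[(a)] The agent and one of its horizontal neighbors hold $+1$. The weighted sum is then at least $120k+1-100k-k/2>0$.
\item[(b)] The agent holds $+1$ and the update is safe. The sum is at least $120k+1-80k-39.5k-k/2>0$.
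\item[(c)] Both horizontal neighbors hold $+1$ and the update is strong. The sum is at least $-120k-1+80k+41k-k/2>0$.
\end{enumerate}

\subsubsection{A single row}
The slots will have length $h=\lceil\tau/\eps\rceil$. Given integers $M$ and $N$, the \emph{window} of agent $i$ and slot $s$ consists of the agents $i+ae_1$, $|a|\le M$, during the slots $s-N,\dots,s$.

\begin{lemma}\label{lem:row}
There are absolute constants $M,N\ge2$, $\tau>0$, $p_0<1$ and $\eps_0>0$ such that the following holds for $p\ge p_0$ and $0<\eps<\eps_0$. For each $i$ and $s$ there are events $F_0,F_1^+,F_1^-,F_2$, determined in a translation invariant way by the update times, types and marks in the window, with
\[
\P{F_0}\ge0.485,\qquad\P{F_1^\pm}\ge0.145,\qquad\P{F_2}\ge0.965.
\]
For $t\in I_s$, we have $A^i_t=+1$ in each of the following cases.
\begin{enumerate}
\item[(0)] $F_0$ occurs, and the updates of $i$ in the window up to time $t$ are safe.
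\item[(1)] $F_1^\pm$ occurs, and the updates of $i\pm e_1$ in the window up to time $t$ are safe.
\item[(2)] $F_2$ occurs, and all updates in the window up to time $t$ are strong.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the agents of the window from $-M$ to $M$, with $i$ at $0$. Let $J$ be the union of the slots $s-N,\dots,s-2$. Let $Q$ be the event that the following all hold:
\begin{itemize}
\item the window contains no marks, and all of its errors occur in $J$, at distinct times;
\item every agent of the window has a majority update strictly between any two consecutive errors, and also between the last error and time $sh$.
\end{itemize}
Each of the four events will be the intersection of $Q$ with a condition on the positions, signs and order of the errors in $J$. Since there are no marks, all opinions in the window equal $+1$ at any of its times $t\le0$. The arguments below are therefore unaffected by fictitious updates.

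For $F_0$, the condition is that agent $0$ has an error in $J$, and that its last one is positive. Then (0) follows from (b).

For $F_1^\pm$, we require in addition that agent $\pm1$ has a positive error before this last error of agent $0$, and no negative error after that positive one. By (b), agent $\pm1$ holds $+1$ from its positive error until time $t$. So (1) follows from (a).

For $F_2$, fix $\ell\ge1$. Let $t_*$ be the first time in $J$ at which each of the agents $-\ell,\dots,\ell$ has had an error in $J$, the latest of which was positive. Starting from $[l,r]=[-\ell,\ell]$ at time $t_*$, move $r$ as follows:
\[
r\to\begin{cases}
r-1&\text{at a negative error of agent }r,\\
r+1&\text{at a positive error of agent }r+1,\\
r+2&\text{at a positive error of agent }r+2.
\end{cases}
\]
Move $l$ by the mirror image of this rule. The condition is that $t_*$ exists, and that $2-M\le l\le-1$ and $1\le r\le M-2$ from $t_*$ until the end of $J$.

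To prove (2), we show by induction that all of $[l,r]$ holds $+1$ just before each later error, and at time $sh$. By (b), all of $[l,r]$ holds $+1$ at $t_*$, and an agent can lose the opinion $+1$ only through a negative error. A negative error at an endpoint removes that agent from the interval. After a negative error in the interior, both horizontal neighbors of the agent still hold $+1$, so by (c) its next majority update restores $+1$. After a positive error at $r+2$, both horizontal neighbors of agent $r+1$ hold $+1$, and (c) applies again. The left endpoint is treated in the same way. On $Q$ these majority updates take place in time. Thus agent $0$ holds $+1$ at time $sh$, and by (b) also at time $t$.

It remains to choose the constants. If time is multiplied by $\eps$ and $\eps\to0$, the errors of each agent converge to a Poisson process of rate one. The length of $J$ converges to $T=(N-1)\tau$. We first work with this limit.

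As $T\to\infty$, the probability of the condition for $F_0$ tends to $\beta=0.49$. That of the condition for $F_1^\pm$ tends to
\[
\beta\cdot\beta\cdot\frac1{1+(1-\beta)}>0.159.
\]
Here the last factor is the probability that, looking backwards, an error of agent $0$ appears before a negative error of agent $\pm1$.

After $t_*$, both $r$ and $-l$ are random walks with drift $\beta+2\beta-(1-\beta)>0$. Choose $\ell$ so that, with probability at least $0.995$, both stay positive forever. Choose $T$ so that $t_*$ exists with probability at least $0.995$, and so that the conditions for $F_0$ and $F_1^\pm$ have probabilities at least $0.489$ and $0.158$. Choose $M\ge\ell+2$ so that, with probability at least $0.995$, both walks stay at most $M-2$ for time $T$. The condition for $F_2$ then has probability at least $0.985$.

As $\eps\to0$ the gaps between errors are of order $1/\eps$, while majority updates occur at a rate tending to one. Hence
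\[
\P{Q^c}\le2(2M+1)\tau+(2M+1)(N+1)(1-p)+o(1).
\]
Choose $\tau=T/(N-1)$ so that the first term is at most $0.001$, and then $p_0$ so that the second is at most $0.001$. The stated bounds hold for all small enough $\eps$.
\end{proof}

\subsubsection{Two stages of erosion}
The \emph{block} $(x,j,s)\in\Z^3$ consists of the $k$ agents $(x,y)$ with $jk\le y<(j+1)k$, during slot $s$. For $1\le|a|\le49$, all the agents of the block $(x,j+a,s)$ are vertical neighbors of all the agents of $(x,j,s)$.

Call a block \emph{deficient} if $F_0$ occurs for fewer than $0.48k$ of its agents, or one of $F_1^\pm$ for fewer than $0.14k$, or $F_2$ for fewer than $0.96k$. Let $E$ be the set of $v$ such that $v+(0,a,0)$ is deficient for some $|a|\le49$. The agents of a block lie in different rows, so their events are independent. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeffding}
\P{v\in E}\le400e^{-k/20000}.
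\end{equation}
The independence hypothesis of Claim~\ref{clm:peierls} holds with $\rho=2M+N+98$.

Put $R=M+N+50$. Let $B_1$ be the set of blocks that contain an update that is not safe, and $B_2$ the set of blocks that contain an update that is not strong. In the next two proofs, $a$ ranges over $1,\dots,49$ and $b$ over $0,\dots,N$.

\begin{claim}\label{clm:first}
There is an absolute constant $\eta_1>0$ such that almost surely $B_1\cup E\subseteq H_{\eta_1}$.
\end{claim}

\begin{proof}
Let $v\in B_1\setminus E$, and let $t$ be the time of the earliest unsafe update in $v$. Suppose that none of the blocks
\begin{equation}\label{eq:first}
v+(0,a,-b),\qquad v+(1,-a,-b)
\end{equation}
contains an unsafe update before time $t$. Just before $t$, case (0) of Lemma~\ref{lem:row} shows that each block $v+(0,a,0)$ has at least $0.48k$ agents holding $+1$. Case (1), with $F_1^+$, shows that each block $v+(0,-a,0)$ has at least $0.14k$. In total there are at least $49\cdot0.62k=30.38k$, so the update is safe. This is a contradiction.

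Hence one of the blocks \eqref{eq:first} contains an unsafe update before $t$, and we call it $\pi_1(v)$. In the same way, using $F_1^-$, we find $\pi_2(v)$ among the blocks $v+(0,-a,-b)$ and $v+(-1,a,-b)$.

With $L_1(x,j,s)=100x+j$ and $L_2=-L_1$, the parents satisfy the inequalities of Lemma~\ref{lem:toom}. The time of the earliest unsafe update decreases strictly from a block to its parents, so by Claim~\ref{clm:cone} there is no infinite sequence of parents. Apply the lemma with $\eta=1$.
\end{proof}

\begin{claim}\label{clm:second}
There is an absolute constant $\eta_2>0$ such that almost surely $B_2\subseteq H_{\eta_2}$.
\end{claim}

\begin{proof}
Let $\eta=\eta_1/(R+1)$ and $v\in B_2\setminus H_\eta$. By Claim~\ref{clm:first} and \eqref{eq:thicken}, no block within distance $R$ of $v$ belongs to $B_1\cup E$. Let $t$ be the time of the earliest update in $v$ that is not strong. Suppose that all updates before time $t$ are strong in the blocks
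\begin{equation}\label{eq:second}
v+(a',a,-b),\qquad|a'|\le M.
\end{equation}
Just before $t$, case (2) of Lemma~\ref{lem:row} shows that each block $v+(0,a,0)$ has at least $0.96k$ agents holding $+1$. Since no nearby block is in $B_1$, case (0) shows that each block $v+(0,-a,0)$ has at least $0.48k$. In total there are at least $49\cdot1.44k=70.56k$, so the update is strong. This is a contradiction.

Hence one of the blocks \eqref{eq:second} contains an earlier update that is not strong, and we call it $\pi_1(v)$. In the same way we find $\pi_2(v)$ among the blocks $v+(a',-a,-b)$. As before, there is no infinite sequence of parents. Apply Lemma~\ref{lem:toom} with this $\eta$, with $L_1(x,j,s)=j$, and with $L_2=-L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Let $\eta_3=\eta_2/(R+1)$. Neither $\eta_3$ nor $\rho$ depends on $k$. So by \eqref{eq:hoeffding} and Claim~\ref{clm:peierls}, for all large $k$ we have $\P{v\in H_{\eta_3}}\le0.05$.

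Given an agent $i$ and a time $t\in I_s$, let $v$ be the block that contains them. Let $Y_t$ be the event that $v\notin H_{\eta_3}$ and that $F_2$ occurs for $i$ and $s$. Then $\P{Y_t}\ge0.965-0.05>0.9$. On $Y_t$, Claim~\ref{clm:second} and \eqref{eq:thicken} show that every update in the window of $i$ and $s$ is strong. By case (2) of Lemma~\ref{lem:row}, $A^i_t=+1$. Nothing was assumed about the agents outside the plane, so both statements of the theorem follow.
\end{proof}

\subsection{Invariant measures}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
An adversary with $\lambda\ge|2b-1|$ can simulate noise of bias $b$ by making independent random choices. So Theorems~\ref{thm:graph} and~\ref{thm:Zd} apply, with $p=1$.

The process is Feller on a compact space. Hence, from any initial configuration, the time averages of its law have a subsequential limit, and this limit is invariant. If we start from the all $+1$ configuration, each agent holds $+1$ with probability at least $0.9$ under the limit. If we start from the all $-1$ configuration, the same is true of $-1$. The two limits are therefore distinct.

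For $d\ge3$, choose arbitrary signs $S_z$, $z\in\Z^{d-2}$, and start each plane $\Z^2\times\{z\}$ unanimously at $S_z$. By the second part of Theorem~\ref{thm:Zd}, under the limit each agent of this plane holds $S_z$ with probability at least $0.9$. Different choices of the signs thus give different invariant measures.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} C.~H. Bennett and G. Grinstein, \emph{Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems}, Phys. Rev. Lett. \textbf{55} (1985), 657--660.

\bibitem{BS} P. Berman and J. Simon, \emph{Investigations of fault-tolerant networks of computers}, Proc. 20th ACM Symposium on Theory of Computing (1988), 66--77.

\bibitem{BramsonGray} M. Bramson and L. Gray, \emph{The majority vote process and other consensus processes on trees}, Ann. Appl. Probab. \textbf{31} (2021), 169--198.

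\bibitem{DeGaspari} D. De Gaspari, \emph{Fredrickson Andersen model and noisy majority vote process on nonamenable graphs}, arXiv:2508.06935.

\bibitem{DH} J. Ding and F. Huang, \emph{Non-ergodicity for the noisy majority vote process on trees}, arXiv:2501.16202.

\bibitem{GacsToom} P. G\'acs, \emph{A new version of Toom's proof}, Technical report, Boston University, 1995.

\bibitem{GacsSurvey} P. G\'acs, \emph{Probabilistic cellular automata with Andrei Toom}, arXiv:2306.13226.

\bibitem{GT} P. G\'acs and I. T\"orm\"a, \emph{Stable multi-level monotonic eroders}, arXiv:1809.09503.

\bibitem{LR} E. Lake and S. Ro, \emph{Squeezing codes: robust fluctuation-stabilized memories}, arXiv:2509.20730.

\bibitem{Liggett} T.~M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{MST} H. Marsan, M. Sablik and I. T\"orm\"a, \emph{A perturbed cellular automaton with two phase transitions for the ergodicity}, arXiv:2507.03485.

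\bibitem{MP} M. McCann and N. Pippenger, \emph{Fault tolerance in cellular automata at low fault rates}, J. Comput. System Sci. \textbf{79} (2013), 1126--1143.

\bibitem{MNT} E. Mossel, J. Neeman and O. Tamuz, \emph{Majority dynamics and aggregation of information in social networks}, Auton. Agents Multi-Agent Syst. \textbf{28} (2014), 408--429.

\bibitem{PBSL} E. Pajouheshgar, A. Bhardwaj, N. Selub and E. Lake, \emph{Exploring the landscape of non-equilibrium memories with neural cellular automata}, arXiv:2508.15726.

\bibitem{Ponselet} L. Ponselet, \emph{Phase transitions in probabilistic cellular automata}, Ph.D. thesis, arXiv:1312.3612.

\bibitem{SLK} C. Stahl, E. Lake and V. Khemani, \emph{Brownian ratchets and pumps universally simulate many-body active dynamics}, arXiv:2607.01231.

\bibitem{SST} J.~M. Swart, R. Szab\'o and C. Toninelli, \emph{Peierls bounds from Toom contours}, arXiv:2202.10999.

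\bibitem{TT} O. Tamuz and R.~J. Tessler, \emph{Majority dynamics and the retention of information}, Israel J. Math. \textbf{206} (2015), 483--507; arXiv:1307.4035.

\bibitem{Toom} A.~L. Toom, \emph{Stable and attractive trajectories in multicomponent systems}, in Multicomponent Random Systems, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
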